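\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Kg}{\mathcal K}
\newcommand{\Dg}{\mathfrak D}
\newcommand{\Ng}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lh}{\mathsf L}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\jz}{\langle z\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The sharp spectral gap of laminar monotone shear flows in a channel for high Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
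We study the Orr--Sommerfeld operator of a strictly monotone flow $U$ between no-slip walls when the product $\beta$ of the wave number and the Reynolds number is large. We assume that $U''$ is Dini continuous and that the inviscid positivity condition of Almog and Helffer holds. We locate the spectrum in every half-plane $\Re\lambda\le K\beta^{-1/3}$, uniformly in the wave number, and bound the inverse away from it. This gives the spectral gap with its exact constant and proves a recent conjecture of those authors. We also show that the bound fails without the positivity condition or without the Dini condition. Finally, $\beta$ must indeed be large: there are analytic, increasing, strictly concave flows which are unstable at every large Reynolds number.
\end{abstract}

\section{Introduction}

Let $U(x_2)\hat i_1$ be a laminar solution, sustained by a body force if necessary, of the Navier--Stokes equations
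\[
\partial_t\mathbf v-R^{-1}\Delta\mathbf v+\mathbf v\cdot\nabla\mathbf v=-\nabla p,\qquad \operatorname{div}\mathbf v=0,
\]
in the channel $\R\times I$, where $I=(-1,1)$ and $R$ is the Reynolds number. The fluid adheres to the walls. A perturbation with stream function $\phi(x_2)e^{i\alpha x_1-\Lambda t}$ solves the linearized equations when $\B_{\lambda,\alpha,\beta}\phi=0$ (see \cite[\S3]{AH1}). Here
\begin{equation}\label{eq:B}
\B_{\lambda,\alpha,\beta}=\Big(-\frac{d^2}{dx^2}+i\beta U-\beta\lambda\Big)\Big(\frac{d^2}{dx^2}-\alpha^2\Big)-i\beta U'',
\end{equation}
with $\beta=\alpha R$ and $\Lambda=\alpha\lambda+\alpha^2/R$. The domain is $H^4(I)\cap H^2_0(I)$, operator norms are taken in $L^2(I)$, and $\alpha\ge0$. We call $\lambda$ an eigenvalue if $\B_{\lambda,\alpha,\beta}$ has a nontrivial kernel, and write $\sigma_{\alpha,\beta}$ for the set of eigenvalues. Instability means $\Re\Lambda<0$.

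Our flows satisfy
\begin{equation}\label{eq:mon}
U\in C^2([-1,1]),\qquad U'>0\ \text{ on }[-1,1];
\end{equation}
decreasing flows reduce to these by reflection. We also require the modulus of continuity $\omega$ of $U''$ to satisfy Dini's condition
\begin{equation}\label{eq:dini}
\int_0^1\frac{\omega(r)}r\,dr<\infty .
\end{equation}
For $\nu$ in the range of $U$ let $x_\nu=U^{-1}(\nu)$, and let $\Dg=\{\nu\,|\,U''(x_\nu)=0\}$. If $\nu\in\Dg$, then $U''/(U-\nu)\in L^1(I)$, so that
\[
\Kg_\nu=-\frac{d^2}{dx^2}+\frac{U''}{U-\nu}
\]
has a Dirichlet realization in the sense of forms. Set
\[
\sigma_0=\inf_{\nu\in\Dg}\min\sigma(\Kg_\nu)\qquad(\sigma_0=+\infty\text{ if }\Dg=\emptyset).
\]
Almog and Helffer \cite[Theorem 1.1]{AH25} proved the following. If $U\in C^4$ and $\sigma_0>0$, then for some $\Upsilon>0$, all large $\beta$ and all $\alpha\ge0$,
\begin{equation}\label{eq:AH}
\|\B_{\lambda,\alpha,\beta}^{-1}\|+\Big\|\frac d{dx}\B_{\lambda,\alpha,\beta}^{-1}\Big\|\le C\beta^{-5/6}
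\quad\text{for }\ \Re\lambda<\Upsilon\beta^{-1/3}-\frac{\alpha^2}{2\beta}.
\end{equation}

To go beyond this region we need the model problem at a wall. For $z\in\C$ and $\theta\ge0$ let
\[
\A_z(s)=\Ai\big(e^{i\pi/6}(s+iz)\big),\qquad F(z,\theta)=(1+\theta)\int_0^\infty e^{-\theta s}\A_z(s)\,ds,
\]
and let $F(z,\infty)=\A_z(0)$. Denote by $Z(\theta)$ the zero set of $F(\cdot,\theta)$, and put $\mu_0(\theta)=\min\Re Z(\theta)$. This function is continuous and positive on $[0,\infty]$ (Lemma \ref{lem:mu}). The number $\mu_0(0)\approx1.06$ is the one found by Wasow for Couette flow \cite{Wa,DR}. With
\[
J_\pm=U'(\pm1),\qquad J_m=\min(J_+,J_-),\qquad\theta_\pm=\alpha(J_\pm\beta)^{-1/3},
\]
we define
\[
\Sigma_{\alpha,\beta}=\Big(iU(-1)+J_-^{2/3}\beta^{-1/3}Z(\theta_-)\Big)\cup\Big(iU(1)+J_+^{2/3}\beta^{-1/3}\overline{Z(\theta_+)}\Big),
\]
where the bar is complex conjugation. Our main result is the following.

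\begin{theorem}\label{thm:main}
Let $U$ satisfy \eqref{eq:mon} and \eqref{eq:dini}, and let $\alpha_0\ge0$ satisfy $\sigma_0+\alpha_0^2>0$. For all $K,\delta>0$ there exist $C$ and $\beta_0$ such that the following hold for $\beta\ge\beta_0$ and $\alpha\ge\alpha_0$.
\begin{enumerate}
\item[(i)] If $\Re\lambda\le K\beta^{-1/3}$ and $d(\lambda,\Sigma_{\alpha,\beta})\ge\delta\beta^{-1/3}$, then $\B_{\lambda,\alpha,\beta}$ is invertible and
\begin{equation}\label{eq:main}
(1+\alpha)\|\B_{\lambda,\alpha,\beta}^{-1}\|+\Big\|\frac d{dx}\B_{\lambda,\alpha,\beta}^{-1}\Big\|\le\frac{C\beta^{-5/6}}{(1+\alpha)^{1/2}(1+\alpha\beta^{-1/3})^{1/2}}.
\end{equation}
\item[(ii)] If $\lambda\in\Sigma_{\alpha,\beta}$ and $\Re\lambda\le K\beta^{-1/3}$, then $d(\lambda,\sigma_{\alpha,\beta})<\delta\beta^{-1/3}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gap}
Under the same assumptions,
\begin{equation}\label{eq:gap}
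\lim_{\beta\to\infty}\ \sup_{\alpha\ge\alpha_0}\Big|\beta^{1/3}\inf\Re\sigma_{\alpha,\beta}-\min_\pm J_\pm^{2/3}\mu_0(\theta_\pm)\Big|=0 .
\end{equation}
Suppose now that $\sigma_0>0$, and let $\Upsilon_*=J_m^{2/3}\min_{[0,\infty]}\mu_0>0$.
\begin{enumerate}
\item[(a)] If $\Upsilon<\Upsilon_*$, then \eqref{eq:main} holds for all large $\beta$, all $\alpha\ge0$ and all $\lambda$ with $\Re\lambda\le\Upsilon\beta^{-1/3}$. This is false for every $\Upsilon>\Upsilon_*$.
\item[(b)] Consider the eigenvalues $\Lambda$ of the linearized Navier--Stokes operator on perturbations which have period $2\pi/\alpha$ and zero mean in $x_1$. As $\beta\to\infty$ and $\alpha\beta^{-1/3}\to0$,
\[
\frac{\beta^{1/3}}\alpha\inf\Re\Lambda\to J_m^{2/3}\mu_0(0).
\]
\end{enumerate}
\end{corollary}

Part (a) contains \eqref{eq:AH}. It needs almost two derivatives fewer, removes the term $\alpha^2/(2\beta)$, identifies the best $\Upsilon$, and adds decay in $\alpha$ to the bound. The next two theorems show that the remaining hypotheses are needed. Let
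\[
\Ng(\nu,\alpha,\beta)=\beta^{5/6}\Big\|\frac d{dx}\B_{i\nu,\alpha,\beta}^{-1}\Big\|,
\]
with the value $+\infty$ if there is no inverse.

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item[(a)] Assume \eqref{eq:mon} and \eqref{eq:dini}. For fixed $\alpha\ge0$ and $\nu\in(U(-1),U(1))$ we have $\liminf_{\beta\to\infty}\Ng(\nu,\alpha,\beta)>0$.
\item[(b)] Assume \eqref{eq:mon}, \eqref{eq:dini} and $\sigma_0\le0$. Then $\Ng(\nu,\sqrt{-\sigma_0},\beta)\to\infty$ as $\beta\to\infty$, for some $\nu\in\Dg$.
\item[(c)] Let $\omega$ be any modulus of continuity violating \eqref{eq:dini}. There are $U$ satisfying \eqref{eq:mon}, with $U''<0$ admitting the modulus $\omega$, and $\alpha(\beta)=\OO(\log\beta)$, such that $\Ng(0,\alpha(\beta),\beta)\to\infty$.
\end{enumerate}
\end{theorem}

Thus the exponent $5/6$ is optimal, the condition $\sigma_0>0$ is equivalent to \eqref{eq:AH}, and no weaker modulus of continuity can be allowed.

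\begin{theorem}\label{thm:long}
For every sufficiently large $\beta_*$ there exist a real analytic $U$, with $U'>0$ and $U''<0$ on $[-1,1]$, and $\kappa,R_0>0$ with the following property. For all $R\ge R_0$, the linearized Navier--Stokes operator has an eigenvalue with $\Re\Lambda\le-\kappa/R$ at the wave number $\alpha=\beta_*/R$.
\end{theorem}

These flows have $\Dg=\emptyset$. Hence the restriction $\beta\ge\beta_0$ can be removed neither from Theorem \ref{thm:main} nor from \eqref{eq:AH}.

The closest earlier results, besides \cite{AH25}, are in \cite{AH1,AH26}. In \cite{AH1}, any $\Upsilon<J_m^{2/3}\inf_\theta(\mu_0(\theta)+\theta^2/2)$ is shown to give a region free of spectrum for nearly Couette flows, and for general monotone flows when $\alpha\gg\beta^{1/6}$. The factor $\alpha^{-1/2}$ appears in \cite[\S4]{AH25} for $1\ll\alpha\ll\beta^{1/3}$. In \cite{AH26} one eigenvalue is constructed, for bounded $\alpha$, near the leftmost point of the model spectrum. That result concerns a class of $C^4$ flows which need not be monotone, and it bounds the gap only from above. The introduction of \cite{AH26} conjectures that this eigenvalue determines the gap of monotone flows without Rayleigh eigenvalues. Corollary \ref{cor:gap}(b) proves this. We have made explicit the normalization of $U'$ at the walls and the exclusion of $x_1$-independent modes.

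For $\alpha\ge1$, a gap of order $\beta^{-1/3}$ with a small constant is obtained in \cite{CWZ}; see \cite{CLWZ} for Couette flow and \cite{LSZ} for recent nonlinear results. For analytic flows, the inviscid limits of eigenvalues away from $iU(\pm1)$ are described in \cite{JW}.

Several of our tools are borrowed. Writing the no-slip condition as two orthogonality relations for the vorticity, to be met with Airy boundary layers, is the approach of \cite{Sh,CLWZ,AH1}. The comparison with the Rayleigh operator through an Airy Green function appears in \cite{GGN,Jia}. The injectivity argument in Section \ref{sec:ray} follows \cite{Lin,AH25}. The instability in Theorem \ref{thm:long} is the classical destabilization by a viscous wall layer, computed formally for broken-line profiles by Tietjens \cite{Ti} and proved for symmetric channel flows in \cite{GGN}. The new point is a comparison of the viscous and inviscid forms in operator norm (Proposition \ref{prop:comp}). It holds in every half-plane $\Re\lambda\le K\beta^{-1/3}$, uses only $U\in C^2$, and reduces the problem to a $2\times2$ matrix.

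The paper is organized as follows. Section \ref{sec:ray} treats the Rayleigh operator and Section \ref{sec:sch} the Schr\"odinger operator. Section \ref{sec:os} carries out the reduction to a matrix. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:proof}, and Theorems \ref{thm:opt} and \ref{thm:long} in the last two sections.

\section{Rayleigh estimates}\label{sec:ray}

Throughout, $C$ and $\gamma$ denote positive constants independent of $\lambda$, $\alpha$ and $\beta$, and $\|\cdot\|_p$ is the $L^p$ norm. On $H^1_0(I)$ and its dual we use
\[
\|\phi\|_{H_\alpha}^2=\|\phi'\|_2^2+\alpha^2\|\phi\|_2^2,\qquad\|u\|_*=\sup_{\|\chi\|_{H_\alpha}\le1}\Big|\int_Iu\chi\Big|.
\]
By Poincar\'e's inequality and interpolation,
\begin{equation}\label{eq:sob}
(1+\alpha)\|\phi\|_2+(1+\alpha)^{1/2}\|\phi\|_\infty+(1+\alpha)^{1/4}\|\phi\|_{C^{1/4}}\le C\|\phi\|_{H_\alpha}.
\end{equation}
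For $\Im c>0$ we introduce the bilinear forms on $H^1_0(I)$
\[
V_c(\phi,\chi)=\int_I\frac{U''\phi\chi}{U-c},\qquad q_{c,\alpha}(\phi,\chi)=\int_I(\phi'\chi'+\alpha^2\phi\chi)+V_c(\phi,\chi).
\]

\begin{lemma}\label{lem:V}
Assume \eqref{eq:mon} and \eqref{eq:dini}, and give $H^1_0(I)$ the $C^{1/4}$ norm. Then $c\mapsto V_c$ extends to a norm continuous map from $\{\Im c\ge0\}$ into the bounded forms, which tends to $0$ at infinity. For $\nu$ in the range of $U$,
\begin{equation}\label{eq:im}
\Im V_\nu(\phi,\bar\phi)=\pi\frac{U''(x_\nu)}{U'(x_\nu)}|\phi(x_\nu)|^2 .
\end{equation}
If $U''\phi\chi$ vanishes at $x_\nu$, then $V_\nu(\phi,\chi)=\int_IU''\phi\chi/(U-\nu)$.
\end{lemma}

\begin{proof}
Let $\phi,\chi$ have $C^{1/4}$ norm at most one. Define $v\circ U=U''\phi\chi/U'$, and extend $v$ by zero to $\R$. It is bounded by $C$ and has the modulus of continuity $C(\omega(r)+r^{1/4})$. For $|\nu|\le A$, with $A>\|U\|_\infty$, and $\tau>0$,
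\[
V_{\nu+i\tau}(\phi,\chi)=\int_{-2A}^{2A}\frac{v(\nu+t)-v(\nu)}{t-i\tau}\,dt+2iv(\nu)\arctan\frac{2A}\tau .
\]
By \eqref{eq:dini}, the contribution of $|t|<r$ tends to $0$ with $r$, uniformly. The remainder is equicontinuous in $(\nu,\tau)$ up to $\tau=0$. This gives the extension and both formulas. The decay at infinity is clear.
\end{proof}

\begin{proposition}\label{prop:ray}
Assume \eqref{eq:mon}, \eqref{eq:dini} and $\sigma_0+\alpha_0^2>0$. For $\Im c\ge0$ and $\alpha\ge\alpha_0$, the map $\phi\mapsto q_{c,\alpha}(\phi,\cdot)$ is an isomorphism from $H^1_0(I)$ onto its dual, and
\[
\|\phi\|_{H_\alpha}\le C\|q_{c,\alpha}(\phi,\cdot)\|_*
\]
with $C$ independent of $c$ and $\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to injectivity.} By Lemma \ref{lem:V} and \eqref{eq:sob}, we have $|V_c(\phi,\chi)|\le\frac12\|\phi\|_{H_\alpha}\|\chi\|_{H_\alpha}$ if $\alpha$ or $|c|$ is large. The remaining parameters form a compact set. On it the map is norm continuous, and it is Fredholm of index zero because $H^1_0\subset C^{1/4}$ is compact. So it suffices to prove injectivity.

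\emph{Step 2: Real $c=\nu$.} Let $q_{\nu,\alpha}(\phi,\cdot)=0$. If $\nu\in\Dg$, then $0=q_{\nu,\alpha}(\phi,\bar\phi)\ge(\sigma_0+\alpha^2)\|\phi\|_2^2$, so $\phi=0$. Otherwise either $\nu$ is outside the range of $U$, or $\phi(x_\nu)=0$ by \eqref{eq:im}. In the latter case $\phi/(U-\nu)\in L^2$ by Hardy's inequality, and $|\phi|^2=o(|x-x_\nu|)$. In both cases an integration by parts gives
\begin{equation}\label{eq:gs}
q_{\nu,\alpha}(\phi,\bar\phi)=\Big\|\phi'-\frac{U'}{U-\nu}\phi\Big\|_2^2+\alpha^2\|\phi\|_2^2 .
\end{equation}
Hence $\phi$ is a multiple of $U-\nu$ on each component of $\{x\in I\,|\,U\ne\nu\}$. Each component ends at a wall where $U\ne\nu$ and $\phi=0$, so $\phi=0$.

\emph{Step 3: $\Im c>0$.} The set of $(c,\alpha)$ with $\alpha\ge\alpha_0$ at which injectivity fails is compact. Suppose it is not empty, and take a point of it with maximal $\alpha$. By Step 2, $\Im c>0$ there. Let $y(x;c,\alpha)$ solve
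\[
y''=\Big(\alpha^2+\frac{U''}{U-c}\Big)y,\qquad y(-1)=0,\quad y'(-1)=1 .
\]
Injectivity fails exactly when $y(1;c,\alpha)=0$. This function is holomorphic in $c$, continuous in $(c,\alpha)$, and nonzero for large $|c|$. By Hurwitz's theorem the zero persists when $\alpha$ is slightly increased, a contradiction.
\end{proof}

\section{One-dimensional Schr\"odinger estimates}\label{sec:sch}

In this section $U$ satisfies only \eqref{eq:mon}, and $K>0$ is arbitrary but fixed.

\subsection{The complex Airy operator}

Write $\jz=1+|z|$. The function
\[
p_t(s)=(4\pi t)^{-1/2}\exp\Big(-\frac{s^2}{4t}-\frac{ist}2-\frac{t^3}{12}\Big)
\]
solves $\partial_tp=\partial_s^2p-isp$, tends to the Dirac mass $\delta_0$ as $t\to0$, and has integral $e^{-t^3/3}$. Therefore $E_z=\int_0^\infty e^{zt}p_t\,dt$ is entire in $z$ and satisfies
\begin{equation}\label{eq:E}
\Big(-\frac{d^2}{ds^2}+is-z\Big)E_z=\delta_0,\qquad\int_\R E_z=\int_0^\infty e^{zt-t^3/3}\,dt .
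\end{equation}

\begin{lemma}\label{lem:E}
For $\Re z\le K$ and $j\in\{0,1,2,3\}$,
\[
|E_z(s)|\le C\jz^{-1/2}e^{-\gamma\jz^{1/2}|s|},\qquad\Big|\int_0^\infty t^je^{zt-t^3/3}\,dt\Big|\le C\jz^{-j-1}.
\]
\end{lemma}

\begin{proof}
Rotate the path of integration to $t=re^{\pm i/10}$, with the sign of $\Im z$. On this ray $\Re(zt)\le2Kr-|z|r/11$ and $\Re t^3\ge\frac34r^3$, which gives the second bound. Moreover
\[
\Re(-ist/2)\le\frac{|s|r}{20}\le\frac{s^2}{8r}+\frac{r^3}{200},
\]
and so
\[
|e^{zt}p_t(s)|\le r^{-1/2}e^{-\frac{s^2}{10r}-\frac{r^3}{20}+2Kr-\frac{|z|r}{11}}\le Cr^{-1/2}e^{-\frac{s^2}{10r}-\frac{\jz r}{11}}.
\]
The first bound follows from $\int_0^\infty r^{-1/2}e^{-A/r-Br}dr=\sqrt{\pi/B}\,e^{-2\sqrt{AB}}$.
\end{proof}

On $s>0$, both $\A_z$ and $E_z$ are decaying solutions of $-b''+(is-z)b=0$. Their Wronskian vanishes, so they are proportional. Given $r_0>1$, define on $s\ge0$
\[
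b_z=\begin{cases}\A_z&|z|\le r_0,\\-2zE_z&|z|>r_0,\end{cases}
\]
and set
\[
m(z,\theta)=\int_0^\infty e^{-\theta s}b_z\,ds,\qquad n(z,\theta)=1+\theta\jz^{-1/2}.
\]

\begin{lemma}\label{lem:b}
One can fix $r_0$ so that the following hold for $\Re z\le K$ and $\theta\in[0,\infty)$.
\begin{enumerate}
\item[(a)] $|b_z(s)|\le C\jz^{1/2}e^{-\gamma\jz^{1/2}s}$, $\ \|b_z\|_1\ge\gamma$, and $|nm|\le C$.
\item[(b)] If $|z|>r_0$, then $|nm|\ge\gamma$, and with $\kappa=\sqrt{-z}$,
\begin{equation}\label{eq:exp}
\|b_z-\kappa e^{-\kappa s}\|_1+|z|^{-1/2}\|b_z-\kappa e^{-\kappa s}\|_\infty\le C|z|^{-3/2}.
\end{equation}
\item[(c)] If $z\in Z(\theta)$, then $|z|\le r_0-1$. This holds for $\theta=\infty$ as well.
\item[(d)] For $\delta>0$ there is $\gamma_\delta>0$ such that $|nm|\ge\gamma_\delta$ when $d(z,Z(\theta))\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|z|\ge2K+1$, so that $\Re\kappa\ge|\kappa|/2$. By \eqref{eq:E},
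\[
-2zE_z=\kappa e^{-\kappa|\cdot|}-\kappa e^{-\kappa|\cdot|}*(isE_z).
\]
Lemma \ref{lem:E} gives $\|sE_z\|_1\le C|z|^{-3/2}$ and $\|sE_z\|_\infty\le C|z|^{-1}$. Hence $-2zE_z$ satisfies \eqref{eq:exp}, and
\[
\Big|\int_0^\infty e^{-\theta s}(-2zE_z)\,ds-\frac\kappa{\kappa+\theta}\Big|\le C|z|^{-3/2}\frac{|\kappa|}{|\kappa|+\theta}.
\]
For $r_0$ large and $|z|>r_0-1$, the integral therefore has modulus at least $\frac12|\kappa|/(|\kappa|+\theta)$, and $E_z(0)\ne0$. This proves (b) and (c). Part (a) follows from Lemma \ref{lem:E} and (b) if $|z|>r_0$. For $|z|\le r_0$ it follows from the decay of $\Ai$ and compactness.

It remains to prove (d) for $|z|\le r_0$, where $|nm|\ge\gamma|F(z,\theta)|$. The function $F$ is continuous on $\C\times[0,\infty]$, entire in $z$, and by (c) never identically zero in $z$. Suppose $F(z_j,\theta_j)\to0$. Along a subsequence $(z_j,\theta_j)$ converges to a zero of $F$, and Hurwitz's theorem gives $d(z_j,Z(\theta_j))\to0$.
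\end{proof}

We quote one fact about $A_0(\zeta)=e^{i\pi/6}\int_\zeta^\infty\Ai(e^{i\pi/6}t)\,dt$:
\begin{equation}\label{eq:rom}
A_0\ne0\quad\text{and}\quad\Re(A_0'/A_0)\le-1/3\qquad\text{on }\{\Im\zeta\le0\}.
\end{equation}
See \cite{Ro} and the appendix of \cite{CLWZ}. The statement is reproduced in \cite[Lemma B.1]{CLM}, with the value $-0.4843\ldots$ of the supremum. We use it only for the sign of $\mu_0$.

\begin{lemma}\label{lem:mu}
The function $\mu_0$ is finite, continuous and positive on $[0,\infty]$.
\end{lemma}

\begin{proof}
By the asymptotics of $\Ai$, the function $F(\cdot,\theta)$ has order at most $3/2$, and $F(-iy,\theta)=\OO(e^{-y^{3/2}/3})$ as $y\to+\infty$. So it is not of the form $e^{pz+q}$, and $Z(\theta)\ne\emptyset$ by Hadamard's theorem. Lemma \ref{lem:b}(c), with $K$ arbitrary, and Hurwitz's theorem show that the minimum is attained and is continuous in $\theta$.

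Let $\Re z\le0$. By \eqref{eq:rom}, $|A_0(s+iz)|\le e^{-s/3}|A_0(iz)|$ for $s\ge0$. Integrating by parts, as in \cite{Ro,CLWZ}, we get
\[
|F(z,\theta)|=(1+\theta)\Big|A_0(iz)-\theta\int_0^\infty e^{-\theta s}A_0(s+iz)\,ds\Big|\ge\frac{1+\theta}{1+3\theta}|A_0(iz)| .
\]
Thus $F(z,\theta)\ne0$ for all $\theta\in[0,\infty]$.
\end{proof}

\subsection{A right inverse}

From now on $\beta$ is large, and
\[
h=\beta^{-1/3},\qquad\Lh=\log(1/h),\qquad\Re\lambda\le Kh,\qquad\nu=\Im\lambda .
\]
We apply the preceding lemmas with $K/\min(U')^{2/3}$ in place of $K$. Set
\[
P=-h^3\frac{d^2}{dx^2}+iU-\lambda,\qquad\|u\|_X=\|u\|_1+h\|u\|_\infty,
\]
\[
S(u,J)=\int_0^\infty e^{(\lambda-iu)t-J^2h^3t^3/3}\,dt,\qquad S_y=S(U(y),U'(y)).
\]

\begin{proposition}\label{prop:T}
There is an operator $T:L^2(I)\to H^2(I)$, holomorphic in $\lambda$ as an operator on $L^2(I)$, such that $PT=\mathrm{Id}$ and
\begin{gather}
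\|Tg\|_X+h^{1/2}\|Tg\|_2\le Ch^{-1/2}\|g\|_2,\qquad\|Tg\|_X\le C\Lh\|g\|_\infty,\label{eq:T}\\
\Big|\int_I\chi\,Tg-\int_I\chi(y)g(y)S_y\,dy\Big|\le Ch^{1/2}\Lh\|g\|_\infty\|\chi'\|_2\qquad(\chi\in H^1_0(I)).\label{eq:TS}
\end{gather}
\end{proposition}

\begin{proof}
We use Levi's parametrix method. For $y\in I$ put $J=U'(y)$, $z_y=(\lambda-iU(y))/(hJ^{2/3})$, and
\[
G(x,y)=h^{-2}J^{-1/3}E_{z_y}\big(J^{1/3}(x-y)/h\big).
\]
By \eqref{eq:E}, $\int_\R G(x,y)\,dx=S_y$, and
\[
PG(\cdot,y)=\delta_y+i\big[U-U(y)-U'(y)(\cdot-y)\big]G(\cdot,y).
\]
With $\rho(y)=h+|U(y)-\nu|$, Lemma \ref{lem:E} gives
\begin{equation}\label{eq:G}
|G(x,y)|\le Ch^{-2}e^{-\gamma|x-y|/h},\qquad\int_\R\Big(1+\frac{|x-y|}h\Big)|G(x,y)|\,dx\le\frac C{\rho(y)}.
\end{equation}
Let $T_0$ be the operator on $I$ with kernel $G$. Then $PT_0=\mathrm{Id}+Q$, where the kernel of $Q$ is bounded by $C|x-y|^2h^{-2}e^{-\gamma|x-y|/h}$. So $Q$ has norm $\OO(h)$ on every $L^p(I)$, and we set $T=T_0(\mathrm{Id}+Q)^{-1}$. The equation $PTg=g$ shows that $Tg\in H^2$.

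The $L^2$ and $L^\infty$ bounds in \eqref{eq:T} follow from the first part of \eqref{eq:G} and Young's inequality. The $L^1$ bounds follow from the second part, since $\|1/\rho\|_1\le C\Lh$ and $\|1/\rho\|_2\le Ch^{-1/2}$.

For \eqref{eq:TS}, note first that $\|(T-T_0)g\|_1\le Ch\Lh\|g\|_\infty$. Extend $\chi$ by zero and use $|\chi(x)-\chi(y)|\le|x-y|^{1/2}\|\chi'\|_2$ in \eqref{eq:G}. This gives
\[
\Big|\int_\R\chi(x)G(x,y)\,dx-\chi(y)S_y\Big|\le\frac{Ch^{1/2}}{\rho(y)}\|\chi'\|_2 .
\]
It remains to multiply by $|g(y)|$ and integrate.
\end{proof}

Let $\hat c=-i\lambda+i(K+1)h$, so that $\Im\hat c\ge h$.

\begin{proposition}\label{prop:comp}
There is a function $\eta(h)$, independent of $\lambda$ and tending to $0$ with $h$, such that for $\phi,\chi\in H^1_0(I)$
\[
\Big|\int_I\chi\,T(iU''\phi)-V_{\hat c}(\phi,\chi)\Big|\le\eta(h)\|\phi\|_\infty\|\chi\|_\infty+Ch^{1/2}\Lh\|\phi'\|_2\|\chi'\|_2 .
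\]
\end{proposition}

\begin{proof}
By \eqref{eq:TS} we may replace the integral by $\int_IiU''\phi\chi S_y\,dy$. Let $y_0$ minimize $|U-\nu|$ on $[-1,1]$, and let $J_0=U'(y_0)$. Then $|U'(y)-J_0|\le C\rho(y)$. Lemma \ref{lem:E} with $j=3$ gives $|\partial_JS(U(y),J)|\le Ch^3\rho(y)^{-4}$. Hence
\[
\int_I|S_y-S(U(y),J_0)|\,dy\le Ch .
\]
It thus remains to estimate $\int_\R vD\,du$, where $v\circ U=U''\phi\chi/U'$, the function $v$ is extended by zero, and
\[
D(u)=iS(u,J_0)-\frac1{u-\hat c}.
\]
An integration by parts in $t$ gives
\[
(u-\hat c)D(u)=\int_0^\infty\big[(K+1)h-J_0^2h^3t^2\big]e^{(\lambda-iu)t-J_0^2h^3t^3/3}\,dt .
\]
For $\Im u\le0$ we have $\Re(\lambda-iu)\le Kh$, so Lemma \ref{lem:E} yields
\[
|D(u)|\le\frac{Ch}{(h+|u-\nu|)^2}\qquad(\Im u\le0).
\]
Since $D$ is holomorphic in this half-plane, $\int_\R D=0$. Therefore $\int vD=\int(v-v(\nu))D$. As $\phi\chi$ vanishes at the walls,
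\[
|v(u)-v(\nu)|\le\tilde\omega(|u-\nu|)\|\phi\|_\infty\|\chi\|_\infty+C|u-\nu|^{1/2}\|\phi'\|_2\|\chi'\|_2,
\]
where $\tilde\omega$ is the (bounded) modulus of continuity of $(U''/U')\circ U^{-1}$. The claim follows with $\eta(h)=C\int_0^\infty\tilde\omega(hs)(1+s)^{-2}ds$.
\end{proof}

\subsection{Boundary layers}

Put $h_\pm=hJ_\pm^{-1/3}$, so that $\theta_\pm=\alpha h_\pm$, and
\[
z_-=\frac{\lambda-iU(-1)}{hJ_-^{2/3}},\qquad z_+=\frac{\overline{\lambda-iU(1)}}{hJ_+^{2/3}},\qquad\ell_\pm=h_\pm\langle z_\pm\rangle^{-1/2}\le Ch .
\]
Define
\[
b_-(x)=\frac1{h_-}b_{z_-}\Big(\frac{1+x}{h_-}\Big),\qquad b_+(x)=\frac1{h_+}\overline{b_{z_+}\Big(\frac{1-x}{h_+}\Big)},
\]
\[
m_-=m(z_-,\theta_-),\qquad m_+=\overline{m(z_+,\theta_+)},\qquad n_\pm=n(z_\pm,\theta_\pm)=1+\alpha\ell_\pm .
\]
By Lemma \ref{lem:b}(a),
\begin{equation}\label{eq:bpm}
|b_\pm(x)|\le C\ell_\pm^{-1}e^{-\gamma(1\mp x)/\ell_\pm}.
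\end{equation}
Since $Pb_\pm=i[U-U(\pm1)-J_\pm(x\mp1)]b_\pm$, we have $\|Pb_\pm\|_2\le Ch^{3/2}$. By \eqref{eq:T}, the functions $e_\pm=TPb_\pm$ satisfy
\begin{equation}\label{eq:e}
\|e_\pm\|_X\le Ch,\qquad\|e_\pm\|_2\le Ch^{1/2}.
\end{equation}
We set
\[
\psi_\pm=n_\pm(b_\pm-e_\pm).
\]
Then $P\psi_\pm=0$. The $L^1$ norms of $b_\pm$ are bounded below and concentrate at opposite walls. So $\psi_\pm$ form a basis of the solutions of $P\psi=0$ on $I$.

Finally let $\zeta_\pm(x)=\sinh(\alpha(1\pm x))/\sinh(2\alpha)$, with $\zeta_\pm=(1\pm x)/2$ for $\alpha=0$. Since $0\le\zeta_\pm\le e^{-\alpha(1\mp x)}$,
\begin{equation}\label{eq:zeta}
\Big|\int_I\zeta_\pm u\Big|\le\frac{\|u\|_X}{1+\alpha h}.
\end{equation}

\begin{lemma}\label{lem:psi}
Uniformly in $\alpha\ge0$ and $\lambda$,
\[
\|\psi_\pm\|_*\le Ch^{1/2},\qquad\int_I\zeta_\pm\psi_\pm=n_\pm m_\pm+\OO(h),\qquad\int_I\zeta_\mp\psi_\pm=\OO(h).
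\]
\end{lemma}

\begin{proof}
We treat $\psi_-$, and use $n_-\le C(1+\alpha h)\le C(1+\alpha)$. Test $b_-$ against $\chi$, using either $|\chi(x)|\le(1+x)^{1/2}\|\chi'\|_2$ or the $L^2$ norm of $\chi$. By \eqref{eq:bpm} we get
\[
\|b_-\|_*\le C\min\big(\ell_-^{1/2},\ell_-^{-1/2}/\alpha\big)\le C\ell_-^{1/2}/n_- .
\]
Also $\|e_-\|_*\le Ch^{1/2}/(1+\alpha)$ by \eqref{eq:e} and \eqref{eq:sob}. This proves the first bound.

By \eqref{eq:e} and \eqref{eq:zeta}, $n_-e_-$ contributes $\OO(h)$ to both integrals. On $(-1,0)$, convexity gives $\zeta_+\le(1+x)e^{-\alpha}$. On $(0,1)$ we have $|b_-|\le Ch$, and $\int_I\zeta_+\le C/(1+\alpha)$. Hence $\int_I\zeta_+|b_-|\le Ch/(1+\alpha)$, which proves the third bound. The second follows from this and from
\[
\zeta_-=e^{-\alpha(1+x)}-e^{-2\alpha}\zeta_+,\qquad m_-=\int_{-1}^\infty e^{-\alpha(1+x)}b_-\,dx,
\]
since the part $x>1$ of the last integral is $\OO(he^{-2\alpha})$.
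\end{proof}

\section{Orr--Sommerfeld estimates}\label{sec:os}

\subsection{Preliminaries}

Let $w=\phi''-\alpha^2\phi$. The equation $\B_{\lambda,\alpha,\beta}\phi=\beta g$ reads $Pw=iU''\phi+g$. For $\phi\in H^2\cap H^1_0$ we have $\phi'(\pm1)=\pm\int_I\zeta_\pm w$. Therefore $\phi$ is a solution in $H^4\cap H^2_0$ if and only if $\phi\in H^1_0$ and, for some $a=(a_+,a_-)\in\C^2$,
\begin{equation}\label{eq:red}
w=T(iU''\phi)+Tg+a_+\psi_++a_-\psi_-,\qquad\int_I\zeta_\pm w=0 .
\end{equation}
This equivalence uses only \eqref{eq:mon}.

\subsection{Reduction to a matrix}

In this subsection and the next section we make the assumptions of Theorem \ref{thm:main}, and take $\alpha\ge\alpha_0$.

\begin{lemma}\label{lem:Phi}
For every $u\in L^2(I)$ there is a unique $\phi=\Phi u\in H^1_0(I)$ such that $\phi''-\alpha^2\phi=T(iU''\phi)+u$. Write $Wu=\phi''-\alpha^2\phi$. Then $\Phi$ and $W$ are holomorphic in $\lambda$, and
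\[
\|\Phi u\|_{H_\alpha}\le C\|u\|_*,\qquad\|Wu-u\|_X\le C\Lh\|u\|_* .
\]
\end{lemma}

\begin{proof}
The weak form of the equation is
\[
\int_I(\phi'\chi'+\alpha^2\phi\chi)+\int_I\chi\,T(iU''\phi)=-\int_Iu\chi\qquad(\chi\in H^1_0(I)).
\]
The left side is holomorphic in $\lambda$. By Proposition \ref{prop:comp} it differs from $q_{\hat c,\alpha}(\phi,\chi)$ by $o(1)\|\phi\|_{H_\alpha}\|\chi\|_{H_\alpha}$, uniformly in $\lambda$ and $\alpha$. Proposition \ref{prop:ray} and a Neumann series give existence, uniqueness and the first bound. The second follows from \eqref{eq:T}, because $Wu-u=T(iU''\Phi u)$.
\end{proof}

Define the $2\times2$ matrix $M$ by $M_{\iota\tau}=\int_I\zeta_\iota W\psi_\tau$, for $\iota,\tau\in\{+,-\}$.

\begin{proposition}\label{prop:M}
The solutions of $\B_{\lambda,\alpha,\beta}\phi=\beta g$ are exactly the functions
\begin{equation}\label{eq:sol}
\phi=\Phi(Tg+a_+\psi_++a_-\psi_-)\qquad\text{with}\qquad(Ma)_\pm=-\int_I\zeta_\pm WTg .
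\end{equation}
The operator $\B_{\lambda,\alpha,\beta}$ is invertible if $\det M\ne0$, and $\lambda\in\sigma_{\alpha,\beta}$ if $\det M=0$. Moreover, uniformly in $\lambda$ and $\alpha$,
\begin{equation}\label{eq:M}
M=\operatorname{diag}(n_+m_+,n_-m_-)+\OO(h^{1/2}\Lh).
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{eq:sol} restates \eqref{eq:red}. For $g=0$ and $a\ne0$ it gives $\phi\ne0$, since $\Phi$ is injective and $\psi_\pm$ are independent. This proves the second assertion. Finally, $\|W\psi_\tau-\psi_\tau\|_X\le Ch^{1/2}\Lh$ by Lemmas \ref{lem:Phi} and \ref{lem:psi}. So \eqref{eq:M} follows from \eqref{eq:zeta} and Lemma \ref{lem:psi}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\emph{Step 1: Proof of (i).} The hypothesis on $\lambda$ gives $d(z_\pm,Z(\theta_\pm))\ge\delta J_\pm^{-2/3}$. By Lemma \ref{lem:b}(d) and \eqref{eq:M}, $M$ is invertible for small $h$, with $\|M^{-1}\|\le C$. Hence $\B_{\lambda,\alpha,\beta}$ is invertible.

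Let $\varrho=(1+\alpha)^{-1/2}(1+\alpha h)^{-1/2}$. By \eqref{eq:sob} and \eqref{eq:T},
\[
\|Tg\|_*\le C\min\Big(\frac{\|Tg\|_1}{(1+\alpha)^{1/2}},\frac{\|Tg\|_2}{1+\alpha}\Big)\le C\varrho h^{-1/2}\|g\|_2 .
\]
Then \eqref{eq:sol}, \eqref{eq:zeta}, \eqref{eq:T} and Lemma \ref{lem:Phi} give
\[
|a|\le C\frac{\|WTg\|_X}{1+\alpha h}\le C\Big(\frac1{1+\alpha h}+\Lh\varrho\Big)h^{-1/2}\|g\|_2 .
\]
Since $h^{1/2}(1+\alpha h)^{-1}\le\varrho$ and $h^{1/2}\Lh\le1$, we obtain
\[
\|\phi\|_{H_\alpha}\le C\big(\|Tg\|_*+h^{1/2}|a|\big)\le C\varrho h^{-1/2}\|g\|_2=C\varrho\beta^{-5/6}\|\B_{\lambda,\alpha,\beta}\phi\|_2 .
\]
In view of \eqref{eq:sob}, this is \eqref{eq:main}.

\emph{Step 2: Proof of (ii).} We use the construction above with $K+1$ in place of $K$. Suppose that (ii) fails along a sequence $\beta\to\infty$. After extraction, the offending points belong to the same wall, say $x=-1$; the other wall is treated in the same way. By Lemma \ref{lem:b}(c) we may also assume that $\theta_-\to\theta\in[0,\infty]$, and that the corresponding values of $z_-$ converge to some $z_*\in Z(\theta)$ with $|z_*|\le r_0-1$.

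Let $\lambda=iU(-1)+hJ_-^{2/3}z$, with $z$ in a small fixed disc centred at $z_*$. There $|z_-|\le r_0$, and $|z_+|>r_0$ for small $h$. The functions $M_{\iota\tau}/n_\tau$ and $m_+$ are therefore holomorphic in $z$, and $\gamma\le|n_+m_+|\le C$. Hence
\[
\Delta(z)=\frac{1+\theta_-}{n_-n_+m_+}\det M
\]
is holomorphic. We have $(1+\theta_-)/n_-\le C$ and $(1+\theta_-)m_-=F(z,\theta_-)$, so \eqref{eq:M} gives
\[
\Delta(z)=F(z,\theta_-)+\OO(h^{1/2}\Lh).
\]
Thus $\Delta\to F(\cdot,\theta)$ uniformly on the disc. By Hurwitz's theorem $\Delta$ has zeros converging to $z_*$. By Proposition \ref{prop:M} they yield eigenvalues at distance $o(h)$ from the offending points, a contradiction.\qed

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Let
\[
\mathfrak m(\alpha,\beta)=\min_\pm J_\pm^{2/3}\mu_0(\theta_\pm)=\beta^{1/3}\min\Re\Sigma_{\alpha,\beta}.
\]
By Lemma \ref{lem:mu}, $\Upsilon_*\le\mathfrak m\le K$ for a suitable $K$. Part (i) of the theorem gives \eqref{eq:main} for $\Re\lambda\le(\mathfrak m-\delta)h$. Part (ii) gives an eigenvalue with $\Re\lambda\le(\mathfrak m+\delta)h$. This proves \eqref{eq:gap} and the first half of (a). For the second half take $\alpha=\theta(J_m\beta)^{1/3}$, with $\theta$ fixed and $J_m^{2/3}\mu_0(\theta)<\Upsilon$.

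For (b), the $j$-th harmonic has parameters $(j\alpha,j\beta)$, and by complex conjugation we may take $j\ge1$. By \eqref{eq:gap}, the infimum of $\beta^{1/3}\Re\Lambda/\alpha$ over its eigenvalues is
\[
j^{2/3}\big[\mathfrak m(j\alpha,j\beta)+o(1)\big]+j^2\alpha^2\beta^{-2/3},
\]
with $o(1)$ uniform in $j$. This is at least $j^{2/3}\Upsilon_*/2$, so only boundedly many $j$ matter. For fixed $j$ it tends to $j^{2/3}J_m^{2/3}\mu_0(0)$, which is smallest for $j=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}

We take $K=1$ and $\lambda=i\nu$, with $\nu\in(U(-1),U(1))$ fixed. Then $\hat c=\nu+2ih$.

\begin{lemma}\label{lem:test}
Assume only \eqref{eq:mon}. If $h$ is small and $\Ng=\Ng(\nu,\alpha,\beta)$ is finite, there exist $\phi\in H^1_0(I)$ with $\|\phi'\|_2\le\Ng$ and $\Gamma\in\C$ with $\gamma\le|\Gamma|\le C$ such that, for all $\chi\in H^1_0(I)$,
\begin{equation}\label{eq:test}
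|q_{\hat c,\alpha}(\phi,\chi)+\Gamma\chi(x_\nu)|\le\eta(h)\|\phi\|_\infty\|\chi\|_\infty+Ch^{1/2}\Lh(1+\Ng)\|\chi\|_{H_\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the indicator function of $\{|y-x_\nu|<rh\}$, and let $\Gamma=\int_Ig(y)S_y\,dy$. On the support of $g$ we have $|z_y|\le Cr$, and
\[
S_y=h^{-1}U'(y)^{-2/3}\int_0^\infty e^{z_yt-t^3/3}\,dt .
\]
So $\gamma\le|\Gamma|\le C$ for a small fixed $r\le1/2$. Let $\phi=\B_{i\nu,\alpha,\beta}^{-1}(\beta g)$. Since $\|g\|_2\le h^{1/2}$, we have $\|\phi'\|_2\le\Ng$.

As $|z_\pm|>r_0$, Lemmas \ref{lem:b}(b) and \ref{lem:psi} show that the matrix $(\int_I\zeta_\iota\psi_\tau)$ has a bounded inverse. Hence the coefficients in \eqref{eq:red} satisfy
\[
|a|\le C\|T(iU''\phi+g)\|_X\le C\Lh(1+\Ng).
\]
Now integrate the first equation of \eqref{eq:red} against $\chi$. Apply Proposition \ref{prop:comp} to $T(iU''\phi)$, estimate \eqref{eq:TS} to $Tg$, and Lemma \ref{lem:psi} to $\psi_\pm$. Finally use $|\chi-\chi(x_\nu)|\le h^{1/2}\|\chi'\|_2$ on the support of $g$.
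\end{proof}

\emph{Step 1: Proof of (a).} Fix $\chi$ with $\chi(x_\nu)=1$. By Lemma \ref{lem:V}, $|q_{\hat c,\alpha}(\phi,\chi)|\le C\Ng$. So \eqref{eq:test} gives $\gamma\le C\Ng+o(1)$.

\emph{Step 2: Proof of (b).} By Lemma \ref{lem:V}, $\min\sigma(\Kg_\nu)$ is continuous on the compact set $\Dg$. So $\sigma_0$ is attained at some $\nu$. By \eqref{eq:gs}, $\Kg_\nu$ is strictly positive if $x_\nu=\pm1$; hence $x_\nu\in I$. Let $\chi$ be the ground state of $\Kg_\nu$, which is positive in $I$, and let $\alpha=\sqrt{-\sigma_0}$. Then $q_{\nu,\alpha}(\cdot,\chi)=0$, and so $|q_{\hat c,\alpha}(\phi,\chi)|\le o(1)\Ng$ by Lemma \ref{lem:V}. Now \eqref{eq:test} gives $\gamma\chi(x_\nu)\le o(1)(1+\Ng)$, that is, $\Ng\to\infty$.

\emph{Step 3: Proof of (c).} As usual, $\omega$ is continuous, nondecreasing and subadditive, with $\omega(0)=0$. Define $U$ by
\[
U''(x)=-1-\omega(\max(x,0)),\qquad U'(0)=2+\omega(1),\qquad U(0)=0,
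\]
and take $\nu=0$. For $\alpha\ge1$ let
\[
\chi_\alpha(x)=\frac{\sinh(\alpha(1-|x|))}{\sinh\alpha},\qquad H(\alpha)=\int_I\frac{U''\chi_\alpha}{U-2ih}.
\]
Uniformly in $\alpha$, we have $|H|\le C\Lh$ and $|\Im H|\le C$. For fixed $\alpha$, the integral
\[
\int_I\frac{\chi_\alpha}{U-2ih}=-\int_I\Big(\frac{\chi_\alpha}{U'}\Big)'\log(U-2ih)
\]
stays bounded as $h\to0$. On the other hand, $\int_0^1\omega\chi_\alpha U/(U^2+4h^2)\to\infty$ by monotone convergence. Thus $\Re H(\alpha)\to-\infty$.

Let $\alpha=\alpha(\beta)$ be the largest root of $2\alpha\coth\alpha+\Re H(\alpha)=0$. By the above it exists for small $h$, tends to infinity, and is $\OO(\Lh)$. For this $\alpha$,
\[
q_{\hat c,\alpha}(\phi,\chi_\alpha)=i\phi(0)\Im H+\int_IU''\chi_\alpha\frac{\phi-\phi(0)}{U-2ih}.
\]
By Hardy's inequality and $\|\chi_\alpha\|_2\le C\alpha^{-1/2}$,
\begin{equation}\label{eq:qa}
|q_{\hat c,\alpha}(\phi,\chi_\alpha)|\le C\|\phi\|_\infty+C\alpha^{-1/2}\|\phi'\|_2 .
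\end{equation}

Suppose that $\Ng$ stays bounded along a sequence $\beta\to\infty$. Applying \eqref{eq:test} with a fixed $\chi\in C_0^\infty(I\setminus\{0\})$ gives $\alpha^2\int_I\phi\chi=\OO(1)$. Hence $\phi\to0$ weakly in $H^1_0$, and therefore uniformly. Now apply \eqref{eq:test} with $\chi=\chi_\alpha$, for which $\|\chi_\alpha\|_{H_\alpha}^2=2\alpha\coth\alpha=\OO(\Lh)$. Together with \eqref{eq:qa} this gives $\Gamma\to0$, a contradiction.\qed

\section{Proof of Theorem \ref{thm:long}}

We translate the channel to $(-\frac12,\frac32)$, and start from the broken line $U_0(x)=\min(x,0)$ with $\alpha=0$. Write
\[
\lambda=ic,\qquad\varepsilon=\beta^{-1/2},\qquad c=-\tfrac38+\varepsilon\xi,
\]
with $\xi$ in a fixed disc. All errors below are uniform in $\xi$. Since $U_0''=-\delta_0$, the eigenvalue problem for $\phi\in H^2_0$ and $w=\phi''$ is
\[
w''=i\beta\big[(U_0-c)w+\phi(0)\delta_0\big].
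\]

\emph{Step 1: Solutions on either side of $0$.} Let
\[
k_1=\sqrt{-i\beta(\tfrac12+c)},\qquad k=\sqrt{-i\beta c},
\]
with positive real parts. Then
\begin{equation}\label{eq:k}
k_1^{-1}=2(1+i)\varepsilon+\OO(\varepsilon^2),\qquad k^{-1}=\tfrac2{\sqrt3}(1-i)\varepsilon+\OO(\varepsilon^2).
\end{equation}
The equation $w''=i\beta(U_0-c)w$ has the following bases of solutions. On $(-\frac12,0)$ we take
\[
u_1=h^{-1}b_z\big((x+\tfrac12)/h\big),\qquad u_2=h^{-1}\overline{b_{z'}(-x/h)},
\]
with $z=i(c+\frac12)/h$ and $z'=\overline{ic}/h$. On $(0,\frac32)$ we take
\[
u_3=ke^{-kx},\qquad u_4=ke^{-k(3/2-x)}.
\]
Here $\Re z,\Re z'\le1$, and $|z|,|z'|$ are of order $1/h$. By \eqref{eq:exp}, $u_1$ and $u_2$ differ from $k_1e^{-k_1(x+1/2)}$ and $ke^{kx}$ by $\OO(\varepsilon)$ in $L^1$ and by $\OO(1)$ in $L^\infty$. By Lemma \ref{lem:b}(a), each $u_j$ decays exponentially, on the scale $\varepsilon$, away from one end of its interval. At the other end $u_j$ is exponentially small, and by the equation so is $u_j'$.

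Extend each $u_j$ by zero, and divide it by its integral, which is $1+\OO(\varepsilon)$. The resulting functions are holomorphic in $c$ and satisfy $\int u_j=1$. Put $A=\frac12-k_1^{-1}$ and $B=\frac32-k^{-1}$. Splitting the integrals at distance $\varepsilon^{1/2}$ from the point of concentration, we find
\begin{equation}\label{eq:mom}
\Big(\int xu_j\Big)_{j=1}^4=(-A,\,-k^{-1},\,k^{-1},\,B)+\OO(\varepsilon^{3/2}).
\end{equation}
Also, $u_2(0)$ and $u_3(0)$ equal $k(1+\OO(\varepsilon))$. Integrating the equations for $u_1$ and $u_4$ gives
\begin{equation}\label{eq:der}
u_1'(-\tfrac12)=i\beta\big(A+c+\OO(\varepsilon^{3/2})\big),\qquad u_4'(\tfrac32)=-i\beta\big(c+\OO(\varepsilon^{3/2})\big).
\end{equation}

\emph{Step 2: The dispersion relation.} Let $w=\sum_jp_ju_j$ and $\phi(x)=\int_{-1/2}^x(x-y)w(y)\,dy$. Then $\phi$ solves the eigenvalue problem if and only if
\[
\int w=0,\qquad w(0^+)=w(0^-),\qquad\int xw=0,\qquad w'(0^+)-w'(0^-)=i\beta\phi(0).
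\]
When $\int w=0$, we have $\int(U_0-c)w=\int_{-1/2}^0xw=-\phi(0)$. The last condition is therefore equivalent to $w'(\frac32)=w'(-\frac12)$.

The first two conditions determine $p_2$ and $p_3$ from $p_1$ and $p_4$, holomorphically in $c$:
\[
p_2,\,p_3=-\tfrac12(p_1+p_4)+\OO(\varepsilon)(|p_1|+|p_4|).
\]
By \eqref{eq:mom} and \eqref{eq:der}, the other two conditions become
\[
\left[\begin{pmatrix}-A&B\\A+c&c\end{pmatrix}+\OO(\varepsilon^{3/2})\right]\begin{pmatrix}p_1\\p_4\end{pmatrix}=0 .
\]
The determinant of this system is holomorphic in $\xi$. Up to sign and an error $\OO(\varepsilon^{3/2})$, it equals
\[
c(A+B)+AB=2\varepsilon\xi-\frac9{8k_1}-\frac1{8k}+\OO(\varepsilon^2)=2\varepsilon(\xi-\xi_0)+\OO(\varepsilon^2),
\]
where, by \eqref{eq:k},
\[
\xi_0=\frac98(1+i)+\frac1{8\sqrt3}(1-i).
\]
Note that $\Im\xi_0>0$. By Rouch\'e's theorem, for every large $\beta=\beta_*$ there is an isolated eigenvalue $\lambda_*=ic_*$ with $c_*=-\frac38+\varepsilon(\xi_0+o(1))$. In particular, $\Re\lambda_*<0$.

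\emph{Step 3: Perturbation.} Fix $\beta_*$, and regard $\B_{\lambda,\alpha,\beta_*}$ as a map from $H^2_0$ to $H^{-2}$. It is a compact perturbation of $-d^4/dx^4$, and it is holomorphic in $\lambda$. It depends continuously on $(U,\alpha)\in H^1\times\R$, because $\int U''\phi\chi=-\int U'(\phi\chi)'$.

Choose a closed disc $O\subset\{\Re\lambda<0\}$, centred at $\lambda_*$, which contains no other eigenvalue for $(U_0,0)$. We claim that $O$ contains an eigenvalue for every $(U,\alpha)$ close to $(U_0,0)$. Otherwise, along a sequence tending to $(U_0,0)$, the inverses are holomorphic in $O$ and uniformly bounded on $\partial O$. By the maximum principle they are uniformly bounded at $\lambda_*$. The limit operator is then injective at $\lambda_*$, which is false.

The analytic profiles
\[
U_r(x)=\tfrac12\big(x-\sqrt{x^2+r^2}\big),\qquad r>0,
\]
satisfy $U_r'>0$ and $U_r''<0$, and they converge to $U_0$ in $H^1$ as $r\to0$. Fix a small $r$. For all large $R$, the pair $(U_r,\beta_*/R)$ has an eigenvalue $\lambda\in O$, with a smooth eigenfunction. The corresponding
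\[
\Lambda=\frac{\beta_*}R\Big(\lambda+\frac{\beta_*}{R^2}\Big)
\]
satisfies $\Re\Lambda\le-\kappa/R$, with $\kappa>0$ independent of $R$.\qed

\end{document}
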